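\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\ld}{\mathrm{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary proof of the obstructions to quantitative measure equivalence of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

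\begin{abstract}
Correia and Paucar showed that volume growth and isoperimetric profiles limit the integrability of a measure equivalence coupling between unimodular compactly generated locally compact groups, and that the critical integrability is not attained. We derive all five of their theorems from one application of Fubini's theorem to an intersection of thickened fundamental domains. The proof is self-contained, and needs neither cross-sections nor ergodic decomposition. It also applies to measure subgroup couplings, with no hypothesis on the fibres of the cocycle.
\end{abstract}

{\small
\noindent\textbf{Keywords:} Measure equivalence, integrable cocycle, locally compact group, volume growth, isoperimetric profile.

\smallskip
\noindent\textbf{MSC-classification:} Primary 37A20; Secondary 22D05, 20F69.
}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two groups $G$ and $H$ are \textit{measure equivalent}, in the sense of Gromov, when they admit commuting free measure-preserving actions on one space, each with a fundamental domain of finite measure. By the Ornstein--Weiss theorem~\cite{OW80}, this relation does not separate countably infinite amenable groups. Geometry reappears when one controls the cocycle $\alpha$ that records how $G$ displaces the fundamental domain of $H$. A coupling from $G$ to $H$ is called \textit{$(\varphi,\ld^0)$-integrable} if $\varphi(|\alpha(s,\cdot)|_H)$ has bounded integral as $s$ runs over a compact generating set of $G$. One writes $(\ld^p,\ld^0)$ when $\varphi(t)=t^p$. Section~\ref{sec:prel} contains the precise definitions.

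This paper gives a short proof of the five main results of Correia and Paucar~\cite[Theorems~4.1, 5.1, 5.2, 6.1 and~6.2]{CP25}, which are Theorems~\ref{th:A} to~\ref{th:E} below. In all of them, $G$ and $H$ are unimodular, compactly generated, locally compact second countable groups.

\paragraph{Behaviour of volume growth.}
Bowen~\cite[Appendix~B]{Aus16} discovered that the growth function $V_G$ of a finitely generated group is an invariant of integrable measure equivalence. Delabie, Koivisto, Le Ma\^itre and Tessera~\cite[Theorem~3.1]{DKLMT22} treated subadditive functions $\varphi$. Delabie, Llosa Isenrich and Tessera~\cite[Appendix~A]{DLT25} treated locally compact groups, for $\varphi(t)=t^p$ with $p\le1$. The first theorem covers both settings.

\begin{theoremletter}\label{th:A}
Suppose that $\varphi\colon\R_+\to\R_+$ is non-decreasing and subadditive, and that some measure equivalence coupling from $G$ to $H$ is $(\varphi,\ld^0)$-integrable. Then $V_G(n)\preccurlyeq V_H(\varphi^{-1}(n))$.
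\end{theoremletter}

\paragraph{Behaviour of isoperimetric profiles.}
The profiles $j_{p,G}$ separate many amenable groups of exponential growth. For finitely generated groups, the next two statements come from~\cite{DKLMT22}. Before~\cite{CP25}, Paucar~\cite{Pau24} had compared the profiles of locally compact groups under the additional hypothesis that the coupling is coarsely $m$-to-one.

\begin{theoremletter}\label{th:B}
Suppose that $1\le p<\infty$ and that some measure equivalence coupling from $G$ to $H$ is $(\ld^p,\ld^0)$-integrable. Then $j_{p,H}\preccurlyeq j_{p,G}$.
\end{theoremletter}

\begin{theoremletter}\label{th:C}
Suppose that $\varphi\colon\R_+\to\R_+$ and $t\mapsto t/\varphi(t)$ are non-decreasing, and that some measure equivalence coupling from $G$ to $H$ is $(\varphi,\ld^0)$-integrable. Then $\varphi\circ j_{1,H}\preccurlyeq j_{1,G}$.
\end{theoremletter}

\paragraph{Integrability threshold.}
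Theorems~\ref{th:A} and~\ref{th:C} each single out a critical function $\varphi$. Correia~\cite{Cor24} excluded this borderline case for finitely generated groups, and Jiao~\cite{Jia26} has since refined the threshold for free abelian groups to the scale of iterated logarithms. Call a non-decreasing function $f$ \textit{doubling} if $f(2t)=O(f(t))$ as $t\to\infty$, or equivalently if $f(Ct)=O(f(t))$ for each $C>0$.

\begin{theoremletter}\label{th:D}
Take non-decreasing functions $f_G\simeq j_{1,G}$ and $f_H\simeq j_{1,H}$ with $f_G=o(f_H)$, and put $\varphi=f_G\circ f_H^{-1}$. If $f_G$ and $\varphi$ are doubling, then no measure equivalence coupling from $G$ to $H$ is $(\varphi,\ld^0)$-integrable.
\end{theoremletter}

\begin{theoremletter}\label{th:E}
Take non-decreasing functions $f_G\simeq V_G$ and $f_H\simeq V_H$ with $f_G^{-1}=o(f_H^{-1})$, and put $\varphi=f_G^{-1}\circ f_H$. If $f_G^{-1}$ and $\varphi$ are doubling, then no measure equivalence coupling from $G$ to $H$ is $(\varphi,\ld^0)$-integrable.
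\end{theoremletter}

Our proofs never use that the fundamental domain of $G$ has finite measure. Hence the five theorems hold for \textit{measure subgroup couplings} (Definition~\ref{def:coupling}). The profile inequalities for such couplings in~\cite{DKLMT22} and~\cite{Pau24} assume that the coupling is at most $m$-to-one, respectively coarsely $m$-to-one. Neither assumption is needed here.

\paragraph{Main ingredients of the proof.}
The argument of~\cite{CP25} first modifies the coupling so that the cocycles preserve Haar measure on sets of return times. This requires passing to non-discrete groups, then to an ergodic component as in~\cite{KKR21}, and then to new fundamental domains built from cross-sections in~\cite[Proposition~A.1]{DLT25}. For the thresholds, it constructs a better integrability function as in~\cite{Cor24} and applies Steinhaus' theorem. We replace these steps by two observations.
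\begin{itemize}
\item The fundamental domains $X_G$ and $X_H$ may fail to meet, but suitable compact thickenings of them meet in a set $E$ of positive measure. The time that a $G$-orbit spends in $E$ is uniformly bounded (Lemma~\ref{lem:window}). This is all we need to know about the relative position of $X_G$ and $X_H$. In the isoperimetric problem, thickening $X_H$ costs only one gradient term.
\item The cocycle matters only through the moments of $\min(1,|\alpha|_H/t)$. We prove one inequality for growth and one for profiles in terms of these moments, for an arbitrary coupling. Theorems~\ref{th:A} to~\ref{th:C} follow by bounding the moments, and Theorems~\ref{th:D} and~\ref{th:E} by dominated convergence.
\end{itemize}

Several ideas are borrowed. Counting visits to a set where the two domains overlap goes back to Bowen's proof, and Lemma~\ref{lem:window} is a simple instance of mass transport. The induced function $\tilde f$ and the estimate of its gradient (Step~3 of Proposition~\ref{prop:profile}) come from~\cite{DKLMT22} and are used in~\cite{CP25}, as is the principle of controlling supports on average. Truncated moments are a familiar tool in isoperimetry, see~\cite{SZ16}, and Jiao~\cite{Jia26} uses the same truncation for couplings between free abelian groups. Lemma~\ref{lem:average} is a standard averaging trick. No result of these papers is assumed.

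\paragraph{Outline of the paper.}
Section~\ref{sec:prel} fixes the definitions and Section~\ref{sec:window} constructs $E$. Growth, profiles and thresholds are the subjects of Sections~\ref{sec:growth}, \ref{sec:profile} and~\ref{sec:threshold}.

\section{Preliminaries}\label{sec:prel}

\subsection{Conventions and notations}

We fix a Haar measure $\la_G$ on $G$, written $\mathrm{d}g$ in integrals, and a compact symmetric generating set $S_G$ which is a neighbourhood of the identity. The word length is $|g|_G$. For real $r\ge0$ we put $B_G(r)=\{g:|g|_G\le r\}$ and $V_G(r)=\la_G(B_G(r))$. The same notation applies to $H$. Another compact generating set gives a bi-Lipschitz equivalent word length~\cite[Proposition~4.B.4]{CH16}.

For non-decreasing functions, $f_1\preccurlyeq f_2$ means that there is $C>0$ with $f_1(t)\le Cf_2(Ct)$ for all large $t$, and $f_1\simeq f_2$ means $f_1\preccurlyeq f_2\preccurlyeq f_1$. The notation $f^{-1}$ presupposes that $f$ is unbounded, and stands for $f^{-1}(r)=\inf\{t:f(t)\ge r\}$. This is the usual inverse when $f$ is an increasing bijection. In general $f^{-1}(r)\to\infty$, $f^{-1}(f(t))\le t$, and
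\begin{equation}\label{eq:inverse}
f\big(f^{-1}(r)/2\big)<r\le f\big(2f^{-1}(r)\big)\qquad\text{for large }r.
\end{equation}

A \textit{length function} on $G$ is a Borel map $\ell\colon G\to\R_+$ with $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gg')\le\ell(g)+\ell(g')$. It satisfies $\ell(g)\le|g|_G\sup_{S_G}\ell$.

\begin{lemma}\label{lem:average}
For every length function $\ell$ and every $p\ge1$,
\[
\sup_{s\in S_G}\ell(s)^p\le\frac{2^p}{\la_G(S_G)}\int_{S_G^2}\ell(g)^p\dd g.
\]
\end{lemma}

\begin{proof}
Integrate $\ell(s)^p\le2^{p-1}\big(\ell(su)^p+\ell(u)^p\big)$ over $u\in S_G$, and note that $sS_G$ and $S_G$ lie in $S_G^2$.
\end{proof}

\subsection{Couplings and truncated moments}

\begin{definition}\label{def:coupling}
A \textit{measure subgroup coupling} from $G$ to $H$ is a standard $\sigma$-finite measure space $(\Omega,\mu)$ with commuting Borel actions of $G$ and $H$, together with Borel subsets $X_G,X_H\subset\Omega$ carrying measures $\nu_G,\nu_H$, such that $0<\nu_H(X_H)<\infty$ and the action maps
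\[
(G\times X_G,\la_G\otimes\nu_G)\to(\Omega,\mu),\qquad (H\times X_H,\la_H\otimes\nu_H)\to(\Omega,\mu)
\]
are measure-preserving Borel bijections. It is a \textit{measure equivalence coupling} if $\nu_G$ is finite too.
\end{definition}

From now on we fix a measure subgroup coupling, with the three measures rescaled so that $\nu_H(X_H)=1$. Both actions preserve $\mu$, and $\mu(TX_H)=\la_H(T)$ for Borel $T\subset H$. For $g\in G$ and $x\in X_H$, define $\alpha(g,x)\in H$ and $g\cdot x\in X_H$ by $gx=\alpha(g,x)^{-1}(g\cdot x)$. As the actions commute,
\begin{equation}\label{eq:action}
g(hx)=h\alpha(g,x)^{-1}(g\cdot x)\qquad(h\in H).
\end{equation}
It follows that $(g,x)\mapsto g\cdot x$ is an action and that $\alpha(gg',x)=\alpha(g,g'\cdot x)\alpha(g',x)$. This action preserves $\nu_H$: for Borel $Y\subset X_H$, the sets $S_HY$ and $gS_HY$ have equal measure, and by~\eqref{eq:action} and unimodularity these measures are $\la_H(S_H)\nu_H(Y)$ and $\la_H(S_H)\nu_H(g\cdot Y)$.

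\begin{definition}
For a non-decreasing doubling function $\varphi\colon\R_+\to\R_+$, the coupling is \textit{$(\varphi,\ld^0)$-integrable} if
\[
\sup_{s\in S_G}\int_{X_H}\varphi(|\alpha(s,x)|_H)\dd\nu_H(x)<\infty.
\]
\end{definition}

Doubling gives $\varphi(a+b)\le C(1+\varphi(a)+\varphi(b))$ for some $C$. By the cocycle identity, a bound on one compact generating set therefore yields a bound on every compact subset of $G$. So the definition does not depend on $S_G$, and by doubling it does not depend on $S_H$. Our choice of generating sets is thus no restriction.

For $p\ge1$ and $t>0$, define the \textit{truncated moments}
\[
d_{p,t}(g)=\left(\int_{X_H}\min\left(1,\frac{|\alpha(g,x)|_H}{t}\right)^p\mathrm{d}\nu_H(x)\right)^{1/p},
\qquad \delta_p(t)=\sup_{s\in S_G}d_{p,t}(s).
\]
The cocycle identity, the invariance of $\nu_H$ and Minkowski's inequality show that $d_{p,t}$ is a length function. In particular
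\begin{equation}\label{eq:linear}
d_{p,t}(g)\le|g|_G\,\delta_p(t).
\end{equation}

\begin{lemma}\label{lem:moments}
If the coupling is $(\ld^p,\ld^0)$-integrable with $p\ge 1$, then $t\,\delta_p(t)$ is bounded. If it is $(\varphi,\ld^0)$-integrable with $\varphi$ non-decreasing and subadditive, then $\varphi(t)\delta_1(t)$ is bounded.
\end{lemma}

\begin{proof}
Use $t\min(1,m/t)\le m$ in the first case and $\varphi(t)\min(1,m/t)\le2\varphi(m)$ in the second, with $m=|\alpha(s,x)|_H$. The last inequality is clear if $m=0$ or $m\ge t$, and otherwise $\varphi(t)\le\lceil t/m\rceil\varphi(m)\le2(t/m)\varphi(m)$.
\end{proof}

\subsection{Isoperimetric profiles}

Let $1\le p<\infty$. For a Borel function $f\in\ld^p(G)$, put $\supp f=\{f\ne0\}$ and $\tau_gf(k)=f(g^{-1}k)$. Then $g\mapsto\|\tau_gf-f\|_p$ is a length function. We set
\[
\|\nabla f\|_p=\sup_{s\in S_G}\|\tau_sf-f\|_p,\qquad
j_{p,G}(v)=\sup\left\{\frac{\|f\|_p}{\|\nabla f\|_p}:0<\la_G(\supp f)\le v\right\}\in[0,\infty].
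\]
Since $\|\nabla f\|_p\le2\|f\|_p$, we have $j_{p,G}(v)\ge1/2$ for large $v$. The class of $j_{p,G}$ modulo $\simeq$ is independent of $S_G$. By Lemma~\ref{lem:average}, it is also unchanged if the supremum defining $\|\nabla f\|_p$ is replaced by an $\ld^p$ average over $S_G^2$. Both versions of the gradient are used in~\cite{CP25}; see also~\cite[Section~7]{Tes08}.

\section{A preparatory lemma}\label{sec:window}

\begin{lemma}\label{lem:window}
There are a Borel set $E\subset S_HX_H$ with $\mu(E)>0$ and a constant $M>0$ such that, for every Borel set $A\subset\Omega$,
\[
\int_G\mu(gE\cap A)\dd g\le M\mu(A).
\]
\end{lemma}

\begin{proof}
The sets $B_G(r)X_G$ exhaust $\Omega$, so $E=S_HX_H\cap B_G(r)X_G$ has positive measure for some $r\ge1$. Let $\omega=ky$ with $k\in G$ and $y\in X_G$. If $\omega\in gE$, then $g^{-1}k\in B_G(r)$, that is, $g\in kB_G(r)$. Thus $\la_G(\{g:\omega\in gE\})\le V_G(r)$. Integrating over $\omega\in A$ gives the result with $M=V_G(r)$.
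\end{proof}

We keep $E$ and $M$ for the rest of the paper, and put
\[
K=\frac{2M}{\mu(E)},\qquad \varepsilon=\frac{\mu(E)}{4\la_H(S_H)}.
\]

\section{Behaviour of volume growth}\label{sec:growth}

\begin{proposition}\label{prop:growth}
If $t\ge2$ and $r\ge0$ satisfy $r\,\delta_1(t)\le\varepsilon$, then $V_G(r)\le KV_H(t)$.
\end{proposition}

\begin{proof}
Let $A=B_H(t)X_H$ and $g\in B_G(r)$. Write a point of $E$ as $ux$, with $u\in S_H$ and $x\in X_H$. By~\eqref{eq:action}, its image under $g$ lies in $A$ as soon as $|\alpha(g,x)|_H\le t/2$. Markov's inequality and~\eqref{eq:linear} give
\[
\mu(gE\setminus A)\le\la_H(S_H)\,\nu_H\big(|\alpha(g,\cdot)|_H>t/2\big)\le2\la_H(S_H)\,r\,\delta_1(t)\le\frac{\mu(E)}2.
\]
So $\mu(gE\cap A)\ge\mu(E)/2$ for all $g\in B_G(r)$, and Lemma~\ref{lem:window} yields $V_G(r)\mu(E)/2\le MV_H(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
By Lemma~\ref{lem:moments}, there is $D>0$ with $\varphi(t)\delta_1(t)\le D$ for all $t>0$. Let $t=\varphi^{-1}(2Dn/\varepsilon)$. For large $n$ we have $t\ge2$ and, by~\eqref{eq:inverse}, $2\varphi(t)\ge\varphi(2t)\ge2Dn/\varepsilon$. Hence $n\,\delta_1(t)\le\varepsilon$, and so $V_G(n)\le KV_H(\varphi^{-1}(2Dn/\varepsilon))$.
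\end{proof}

\section{Behaviour of isoperimetric profiles}\label{sec:profile}

Theorems~\ref{th:B}, \ref{th:C} and~\ref{th:D} all come from the following inequality.

\begin{proposition}\label{prop:profile}
For each $p\ge1$ there is $C\ge1$ such that, whenever $0<t<j_{p,H}(v)$ and $j_{p,G}(Kv)<\infty$,
\begin{equation}\label{eq:main}
1\le C\left(j_{p,G}(Kv)\,\delta_p(t)+\frac1t\right).
\end{equation}
\end{proposition}

\begin{proof}
Choose a Borel function $f$ on $H$ with $\la_H(\supp f)\le v$, $\|f\|_p=1$ and $\|\nabla f\|_p\le1/t$. The formula
\[
\tilde\xi(hx)=\xi(h^{-1})\qquad(h\in H,\ x\in X_H)
\]
defines a linear isometry $\xi\mapsto\tilde\xi$ from $\ld^p(H)$ into $\ld^p(\Omega)$, because $H$ is unimodular. For the same reason, $A=\supp\tilde f$ has measure at most $v$. Restrict $\tilde f$ to the $G$-orbits by setting $f_\omega(g)=\tilde f(g\omega)$, and let
\[
Z=\{\omega\in\Omega:\la_G(\supp f_\omega)\le Kv\}.
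\]
This Borel set is $G$-invariant, because $G$ is unimodular. We bound $\|\one_Z\tilde f\|_p$ from below and then from above.

\medskip
\noindent\textbf{Step 1: $Z$ contains half of every translate $hE$.} Let $h\in H$. By Fubini's theorem, the invariance of $\mu$ under $gh^{-1}$, and Lemma~\ref{lem:window},
\[
\int_{hE}\la_G(\supp f_\omega)\dd\mu(\omega)=\int_G\mu(hE\cap g^{-1}A)\dd g=\int_G\mu(gE\cap h^{-1}A)\dd g\le Mv.
\]
Markov's inequality gives $\mu(hE\setminus Z)\le M/K=\mu(E)/2$. Since $E\subset S_HX_H$, we get
\begin{equation}\label{eq:half}
\mu(Z\cap hS_HX_H)\ge\mu(E)/2.
\end{equation}

\noindent\textbf{Step 2: the lower bound.} Multiply~\eqref{eq:half} by $|f(h^{-1})|^p$ and integrate over $h\in H$. A point $\omega=kx$, with $k\in H$ and $x\in X_H$, lies in $hS_HX_H$ exactly when $h=ku$ for some $u\in S_H$, and then $f(h^{-1})=\widetilde{\tau_uf}(\omega)$. Fubini's theorem therefore gives
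\[
\frac{\mu(E)}2\le\int_{S_H}\big\|\one_Z\,\widetilde{\tau_uf}\big\|_p^p\dd u.
\]
For $u\in S_H$ we have $\|\widetilde{\tau_uf}-\tilde f\|_p=\|\tau_uf-f\|_p\le1/t$. By the triangle inequality,
\begin{equation}\label{eq:lower}
(2\varepsilon)^{1/p}\le\|\one_Z\tilde f\|_p+\frac1t.
\end{equation}

\noindent\textbf{Step 3: the upper bound.} Put $J=j_{p,G}(Kv)$. For almost every $y\in X_G\cap Z$, the function $f_y$ lies in $\ld^p(G)$, so $\|f_y\|_p\le J\|\nabla f_y\|_p$. By Lemma~\ref{lem:average},
\[
\|f_y\|_p^p\le\frac{(2J)^p}{\la_G(S_G)}\int_{S_G^2}\|\tau_{g^{-1}}f_y-f_y\|_p^p\dd g.
\]
We integrate over $y\in X_G\cap Z$, using $\Omega\cong G\times X_G$ and the invariance of $Z$:
\[
\|\one_Z\tilde f\|_p^p\le\frac{(2J)^p}{\la_G(S_G)}\int_{S_G^2}\int_\Omega|\tilde f(g\omega)-\tilde f(\omega)|^p\dd\mu(\omega)\dd g.
\]
Now compute the inner integral with $\Omega\cong H\times X_H$. By~\eqref{eq:action}, $\tilde f(ghx)=f(\alpha(g,x)h^{-1})$. Moreover $\|\tau_kf-f\|_p\le\min(2,|k|_H/t)$ for all $k\in H$. For $g\in S_G^2$, the inner integral is thus
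\[
\int_{X_H}\|\tau_{\alpha(g,x)^{-1}}f-f\|_p^p\dd\nu_H(x)\le\big(2d_{p,t}(g)\big)^p\le\big(4\delta_p(t)\big)^p,
\]
by~\eqref{eq:linear}. Hence $\|\one_Z\tilde f\|_p\le8\big(\la_G(S_G^2)/\la_G(S_G)\big)^{1/p}J\,\delta_p(t)$. Together with~\eqref{eq:lower}, this proves~\eqref{eq:main}.
\end{proof}

In the next two proofs, $v$ is large and $J=j_{p,G}(Kv)\ge1/2$. We may assume $J<\infty$, since otherwise there is nothing to prove for this $v$.

\begin{proof}[Proof of Theorem~\ref{th:B}]
Let $D$ bound $t\,\delta_p(t)$, as in Lemma~\ref{lem:moments}. Multiplying~\eqref{eq:main} by $t$ gives $t\le C(DJ+1)$ for all $t<j_{p,H}(v)$. Hence $j_{p,H}(v)\le C(D+2)\,j_{p,G}(Kv)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
Take $p=1$. As $\varphi$ is non-decreasing and $\varphi(t)/t$ is non-increasing, $\varphi$ is subadditive and continuous on $(0,\infty)$. Let $D$ bound $\varphi(t)\delta_1(t)$, as in Lemma~\ref{lem:moments}. Multiplying~\eqref{eq:main} by $\varphi(t)$ gives
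\[
\varphi(t)\le C\big(DJ+\varphi(1)\big)
\]
for $1\le t<j_{1,H}(v)$, and this bound is trivial for $t\le1$. Letting $t$ increase to $j_{1,H}(v)$, we obtain $\varphi(j_{1,H}(v))\le C(D+2\varphi(1))\,j_{1,G}(Kv)$.
\end{proof}

\begin{remark}
Steps~1 and~2 produce a volume constant $K$ that is independent of $f$, which is the delicate point. In~\cite[Section~5.2]{CP25}, the corresponding constant is chosen in terms of the measure of a set that depends on $f$, so a uniform lower bound on that measure is also required. The term $1/t$ in~\eqref{eq:lower} cannot be omitted. Take $G=\Z$ and $H=\Omega=\R$, and let $f$ be the indicator function of $\{1,\dots,N\}+[0,1/N]$, with $v=1$. Every non-zero $f_\omega$ is supported on $N$ points, so $\one_Z\tilde f=0$ once $N>K$.
\end{remark}

\section{Absence of critical couplings}\label{sec:threshold}

For sublinear $\varphi$, the bound of Lemma~\ref{lem:moments} improves along a sequence of scales. Subadditivity is not needed for this.

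\begin{lemma}\label{lem:liminf}
If the coupling is $(\varphi,\ld^0)$-integrable and $\varphi(t)=o(t)$, then
\[
\liminf_{t\to\infty}\varphi(t)\delta_1(t)=0.
\]
\end{lemma}

\begin{proof}
Replacing $\varphi$ by $\varphi+1$, we may assume $\varphi>0$. The positive sequence $\varphi(n)/n$ tends to $0$. So there is an infinite set $T$ of positive integers $t$ such that $\varphi(t)/t\le\varphi(m)/m$ for all integers $1\le m\le t$. For $t\in T$ and every integer $m\ge0$ we then have
\[
\varphi(t)\min(1,m/t)\le\varphi(m),
\]
and for fixed $m$ the left-hand side tends to $0$ as $t\to\infty$. Take $m=|\alpha(s,x)|_H$ and integrate over $X_H$. The length functions $\ell_t=\varphi(t)d_{1,t}$, $t\in T$, are uniformly bounded on $S_G$, and by dominated convergence they tend to $0$ pointwise on $S_G$. Both properties pass to $S_G^2$, since each $\ell_t$ is subadditive. Dominated convergence now gives $\int_{S_G^2}\ell_t\to0$, and Lemma~\ref{lem:average} gives $\varphi(t)\delta_1(t)=\sup_{S_G}\ell_t\to0$ along $T$.
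\end{proof}

For Theorems~\ref{th:D} and~\ref{th:E}, it thus suffices to check that $\varphi(t)=o(t)$ and that, for any coupling, $\varphi(t)\delta_1(t)$ stays away from $0$ as $t\to\infty$.

\begin{proof}[Proof of Theorem~\ref{th:D}]
Put $w=f_H^{-1}(t)/2$. Since $f_G$ is doubling, $\varphi(t)=O(f_G(w))=o(f_H(w))$, and $f_H(w)<t$ by~\eqref{eq:inverse}. So $\varphi(t)=o(t)$.

Choose $a\ge1$ with $f_H(r)<a\,j_{1,H}(ar)$ for large $r$, and let $v=2af_H^{-1}(at)$. For large $t$,~\eqref{eq:inverse} gives $at\le f_H(v/a)<a\,j_{1,H}(v)$, so $t<j_{1,H}(v)$. Since $j_{1,G}\preccurlyeq f_G$ and both $f_G$ and $\varphi$ are doubling,
\[
j_{1,G}(Kv)=O\big(f_G(f_H^{-1}(at))\big)=O(\varphi(at))=O(\varphi(t)).
\]
Proposition~\ref{prop:profile} now reads $1=O\big(\varphi(t)\delta_1(t)+1/t\big)$. By Lemma~\ref{lem:liminf}, the coupling is not $(\varphi,\ld^0)$-integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:E}]
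We have $\varphi(t)=o\big(f_H^{-1}(f_H(t))\big)=o(t)$. Choose $a\ge1$ with $f_G(r)\le aV_G(ar)$ and $V_H(t)\le af_H(at)$ for large $r$ and $t$, and let
\[
r=2a\,f_G^{-1}\big(2Ka^2f_H(at)\big).
\]
For large $t$,~\eqref{eq:inverse} gives $V_G(r)\ge f_G(r/a)/a\ge2Kaf_H(at)>KV_H(t)$. Proposition~\ref{prop:growth} then forces $r\,\delta_1(t)>\varepsilon$. Since $f_G^{-1}$ and $\varphi$ are doubling, $r=O(\varphi(at))=O(\varphi(t))$. Hence $\varphi(t)\delta_1(t)$ stays away from $0$, and by Lemma~\ref{lem:liminf} the coupling is not $(\varphi,\ld^0)$-integrable.
\end{proof}

\end{document}
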